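\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Convention}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}} \nc{\bQ}{\mathbb{Q}} \nc{\bR}{\mathbb{R}}
\nc{\bP}{\mathbb{P}} \nc{\Gm}{\mathbb{G}_m}
\nc{\fa}{\mathfrak{a}} \nc{\fg}{\mathfrak{g}} \nc{\fh}{\mathfrak{h}}
\nc{\fl}{\mathfrak{l}} \nc{\fm}{\mathfrak{m}} \nc{\fn}{\mathfrak{n}}
\nc{\fp}{\mathfrak{p}} \nc{\fs}{\mathfrak{s}} \nc{\ft}{\mathfrak{t}}
\nc{\fu}{\mathfrak{u}} \nc{\fz}{\mathfrak{z}}
\nc{\cM}{\mathcal{M}} \nc{\cO}{\mathcal{O}} \nc{\cP}{\mathcal{P}}
\nc{\cY}{\mathcal{Y}} \nc{\bd}{\mathbf{d}} \nc{\dtt}{\frac{dt}{t}}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr} \DeclareMathOperator{\Sto}{Sto}
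\DeclareMathOperator{\mon}{mon} \DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp} \DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Rigid connections with a toral singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cohomologically rigid $G$-connections on a curve which have a Coxeter singularity, with no assumption on the number or nature of the other singularities. Kamgarpour and Sage treated certain homogeneous connections on $\Gm$ with unipotent monodromy. We find further slopes in types $B$, $C$, $D$, $F_4$ and $E_8$, and rigid connections with three singular points in types $B_{2k}$, $C_{2k}$, $F_4$ and $G_2$. The classification rests on two more general results. First, a rigid connection with a toral singularity has at most two other singular points, and they are regular; if $G$ is simply laced, it has at most one. Second, a rigid connection on $\Gm$ with a homogeneous elliptic isoclinic singularity of slope $r/m$ is a Kummer pullback of a homogeneous connection of slope $1/m$.
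\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid connections}
A connection on a punctured curve is cohomologically rigid if it has no infinitesimal deformations preserving its formal types. For $\GL_n$, every irreducible rigid connection is produced by the algorithm of Katz \cite{KatzRigid}, as extended by Arinkin \cite{Arinkin} using work of Bloch and Esnault \cite{BE}. For a general simple group $G$, the subject has developed through examples. The basic one is the connection
\[
d+(N+t^{-1}E)\dtt
\]
of Frenkel and Gross \cite{FG}, where $N$ is a sum of negative simple root vectors and $E$ is a highest root vector. Its slope at $0$ is $1/h$, where $h$ is the Coxeter number. The $\theta$-connections of Yun and Chen \cite{Yun,Chen} are analogues of slope $1/m$.

At the irregular point of these examples, the leading term is regular semisimple. Such a singularity is called \emph{isoclinic}. It is a \emph{Coxeter singularity} if its slope is $r/h$ with $\gcd(r,h)=1$. More generally, a singularity is \emph{toral} if no root vanishes on its irregular type.\footnote{We follow the terminology of \cite{HJ,JY,KW}. The word toral is used in \cite{BS,KS} for what we call isoclinic.} For $\GL_n$, this says that the exponential factors are pairwise distinct.

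\subsection{Known classifications}

\subsubsection{Coxeter connections}
For each $r$ coprime to $h$, Kamgarpour and Sage \cite{KS} wrote down a homogeneous connection on $\Gm$ with a Coxeter singularity of slope $r/h$ at $0$ and unipotent monodromy. Their main theorem says that it is rigid precisely when $r=1$, $r=h+1$, or
\begin{equation}\label{eq:KS}
A_{n-1}\colon r\mid n\pm1;\quad B_n\colon r\mid n+1\text{ or }2n+1;\quad C_n\colon r\mid 2n\pm1;\quad D_n\colon r\mid n\text{ or }2n-1;\quad E_7\colon r=7.
\end{equation}

\subsubsection{The isoclinic Deligne--Simpson problem}
Kulkarni, Livesay, Matherne, Nguyen and Sage \cite{KLMNS} allowed inhomogeneous Coxeter singularities in type $A$. Jakob and Yun \cite{JY} gave an existence criterion for connections on $\Gm$ with one isoclinic and one regular singularity. They deduced lists of rigid connections with non-resonant residue. Kamgarpour and Whitbread \cite{KW} completed the list for exceptional groups, elliptic slopes and unipotent monodromy.

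These works assume that there is only one further singular point and that it is regular. Their lists also concern monodromies whose semisimple part has a Levi subgroup as connected centraliser.

\subsection{Our goal}
We remove these assumptions. Our main result, Theorem \ref{t:main}, classifies all rigid connections with a Coxeter singularity, on any curve. There are two kinds.

Those of the first kind live on $\Gm$. Up to changing the lower order terms of the irregular type, they have the form
\begin{equation}\label{eq:normal}
\nabla^\lambda_{r,y}:=d+\big(y+\lambda(N+t^{-r}E)\big)\dtt,\qquad y\in\ft,\ \lambda\in\bC^\times .
\end{equation}
We determine all slopes and monodromies that occur. The list \eqref{eq:KS} has to be enlarged in types $B$, $C$ and $D$, and by the slopes $5/12$ for $F_4$ and $7/30$ for $E_8$.

Those of the second kind have two regular singular points besides the Coxeter singularity. They exist exactly for $B_n$ and $C_n$ with $n$ even and slope $(n-1)/2n$, for $F_4$ with slope $5/12$, and for $G_2$ with slope $1/6$.

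Most of the argument applies well beyond the Coxeter case. Theorem \ref{t:points} shows that a rigid connection with any toral singularity has at most two other singular points, all regular, and at most one if $G$ is simply laced. For isoclinic singularities of arbitrary slope, the connections of the second kind are the only rigid ones with more than two singular points (Theorem \ref{t:three}). Theorem \ref{t:pullback} extends the normal form \eqref{eq:normal} to every elliptic slope. We do not obtain a normal form for non-elliptic slopes, and we list the two-point monodromies explicitly only in the Coxeter case.

\subsubsection{Relationship to earlier methods}
The contraction in the proof of Theorem \ref{t:pullback} is an elementary form of the $\Gm$-action used in \cite{BBMY,JY}. The connections $\nabla^\lambda_{1,y}$ are the generalised Frenkel--Gross connections, cf.\ \cite{KSgalois,HJ}. The three-point connections come from the pairs of centralisers with dense product, which were classified by Guralnick, Malle and Tiep \cite{GMT}. In constructing them, we borrow an argument from the theory of shared orbits \cite{BK}.

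\subsection{Organization of the paper}
In \S\ref{s:Stokes}, we recall Stokes data and prove a local inequality. In \S\ref{s:Gm}, we obtain normal forms on $\Gm$. In \S\ref{s:points}, we bound the number of singular points. In \S\ref{s:main}, we state and prove the classification.

\section{Stokes data and conductors}\label{s:Stokes}
Let $G$ be a simple complex group of rank $\ell$, with maximal torus $T$, roots $\Phi$ and Weyl group $W$. Let $\kappa$ be the Killing form on $\fg$. For $g\in G$, we write $C(g)$ for its conjugacy class and $\fg^g$ for the fixed space of $\Ad g$. Let $X$ be a smooth connected projective curve. A \emph{connection on $X$} means a $G$-connection on a dense open subset $j\colon U\hookrightarrow X$. Its singular points are those to which it does not extend.

\begin{ntn}
We call $\nabla$ \emph{rigid} if $\mathrm H^i(X,j_{!*}\ad_\nabla)=0$ for $i=0,1,2$. This depends only on $\ad_\nabla$, so we assume throughout that $G$ is adjoint.
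\end{ntn}

\subsection{Formal types and Stokes data}
Our references are \cite{BV,LR,BY,HJ}. A connection over $\bC(\!(t)\!)$ is determined by its \emph{formal type} $(Q,f)$, up to conjugation. Here $Q\in t^{-1/n}\ft[t^{-1/n}]$ is the irregular type, and the formal monodromy $f\in G$ satisfies $Q(e^{2\pi i}t)=\Ad(f)^{-1}Q(t)$. Let $Z$ be the centraliser of $(Q,f)$, and let $\fg=\bigoplus_q\fg_q$ be the eigenspace decomposition of $\ad Q$. The adjoint irregularity is $\sum_q\deg(q)\dim\fg_q$, where $\deg q$ is the order of the pole of $q$.

For a direction $\delta\in\bR$, let $\fs_\delta$ be the sum of the $\fg_q$ with $q\neq0$ such that $e^q$ has maximal decay along $\delta$. Put
\[
\Sto=\{(S_\delta)_{\delta\in\bR}\mid S_\delta\in\exp\fs_\delta,\ S_{\delta+2\pi}=f^{-1}S_\delta f\}\simeq\prod_{0\le\delta<2\pi}\exp\fs_\delta .
\]
This is an affine space whose dimension is the adjoint irregularity. Meromorphic germs of formal type $(Q,f)$ correspond to $Z$-orbits on $\Sto$, and their automorphism groups are the stabilisers. The monodromy $\mon(f,S)$ of the germ is the ordered product of $f$ and the $S_\delta$ with $0\le\delta<2\pi$. By the Riemann--Hilbert correspondence, a connection on $X$ amounts to a local system on $U$ together with such data at each puncture, compatible with the local monodromies.

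\begin{defe}
A singularity is \emph{toral} if $\alpha(Q)\ne0$ for all $\alpha\in\Phi$. In this case $f$ represents some $w\in W$, and $\mathrm{Lie}(Z)=\ft^w$. It is \emph{elliptic} if moreover $\ft^w=0$. It is \emph{isoclinic} of slope $\nu$ if the leading term $Q_\nu t^{-\nu}$ of $Q$ is regular, and \emph{homogeneous} if $Q=Q_\nu t^{-\nu}$.
\end{defe}

In the isoclinic case, write $\nu=r/m$ in lowest terms. Then $w$ is regular of order $m$ \cite[Lemma 2.2]{JY}, and the adjoint irregularity is $\nu|\Phi|$. For a Coxeter singularity, $w$ is a Coxeter element. The singularity is then elliptic, with adjoint irregularity $r\ell$.

\subsection{A numerical criterion for rigidity}
Let $V$ be a vector bundle with connection on $U$. Its \emph{conductor} $c_v(V)$ at $v\in X$ is $\Irr_v(V)+\rk V$ minus the dimension of the space of formal horizontal sections at $v$. Put $h^i(V)=\dim \mathrm H^i(X,j_{!*}V)$. Then $h^0(V)$ and $h^2(V)$ count the global horizontal sections of $V$ and $V^*$, and
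\begin{equation}\label{eq:Euler}
h^1(V)=\sum_vc_v(V)+(2\,\mathrm{genus}(X)-2)\rk V+h^0(V)+h^2(V);
\end{equation}
see \cite[\S2.9]{KatzESDE}. For $V=\ad_\nabla$, we write $c_v$ and $h^i(\nabla)$. An elliptic singularity forces $h^0(\nabla)=h^2(\nabla)=0$, so in that case our definition of rigidity agrees with the one in \cite{KS}.

In particular, let $K$ be a connection on $\Gm$ with monodromy $g$, regular singular at $\infty$ and elliptic isoclinic of slope $\nu$ at $0$. Then
\begin{equation}\label{eq:two}
0\le h^1(K)=\nu|\Phi|-\dim\fg^g .
\end{equation}

\begin{rem}\label{r:homog}
For an isoclinic singularity, $\Sto$ and $Z$ depend only on $f$ and the leading term of $Q$. Replacing $Q$ by its leading term, while keeping the monodromy and Stokes data, is therefore a bijection on isomorphism classes of connections. It preserves rigidity by \eqref{eq:Euler}. We call it \emph{homogenisation}.
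\end{rem}

\subsection{A local inequality}
Let $\fh_v\subset\fg$ be the Lie algebra of the stabiliser in $Z$ of the Stokes data at $v$. It is the space of horizontal sections of $\ad_\nabla$ which are meromorphic near $v$.

\begin{lem}\label{l:local}
We have $c_v\ge\codim\fh_v$, with equality if and only if $\nabla$ is at worst regular singular at $v$.
\end{lem}

\begin{proof}
The difference $c_v-\codim\fh_v$ is the codimension of a $Z$-orbit in $\Sto$. If $Q=0$, then $\Sto$ is a point. So let $Q\ne0$. It suffices to find a nonconstant $Z$-invariant function on $\Sto$.

Put $F=\Ad(f)^{-1}$ and write $\log S_\delta=\sum_qX_{\delta,q}$ with $X_{\delta,q}\in\fg_q$. Translation by $2\pi$ permutes the pairs $(\delta,q)$. Taking one $X_{\delta,q}$ from each orbit gives free coordinates on $\Sto$. For each pair, we have the $Z$-invariant quadratic form
\[
\varphi_{\delta,q}=\kappa(X_{\delta,q},X_{\delta',-q}),\qquad \delta'=\delta+\pi/\deg q .
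\]
Suppose that all these forms vanish. Then $(\delta,q)$ and $(\delta',-q)$ must lie in the same orbit, say $\delta'=\delta+2\pi j$. Thus $F^j\fg_q=\fg_{-q}$ and $\kappa(Y,F^jY)=0$ for all $Y\in\fg_q$. Polarising, we find $F^j=-F^{-j}$ on $\fg_q$. Hence $F$ has no eigenvalue $1$ on $\bigoplus_{q\neq0}\fg_q$.

It follows that $\fg^{f_s}\subset\fg_0$, where $f_s$ is the semisimple part of $f$. Now $\fg^{f_s}$ contains a Cartan subalgebra of $\fg$. The coefficients of $Q$ centralise $\fg_0$, so they lie in this Cartan subalgebra. Being eigenvectors of $F$, they are fixed by $F$. So $F$ preserves every $\fg_q$, contradicting $F^j\fg_q=\fg_{-q}$.
\end{proof}

\section{Moy-Prasad gradings and connections on $\Gm$}\label{s:Gm}

\subsection{Gradings at zero and infinity}
Let $M$ be $G$ or a Levi subgroup containing $T$. For $y\in\ft$, the derivation $\partial_y=t\frac d{dt}+\ad y$ of $\fm[t^{\pm1}]$ acts on $\fg_\alpha t^n$ by $\alpha(y)+n$. We call its eigenvalues \emph{$y$-degrees}. For a rational point $x\in\ft$, this is the Moy-Prasad grading. We write $\fm_x(j)$ for its pieces, $\fm_{x,\ge j}$ and $\fm_{x,>j}$ for the corresponding lattices in $\fm(\!(t)\!)$, and $P_x\supset P_x^+$ for the parahoric subgroup and its pro-unipotent radical.

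At infinity we allow complex $y$. Order $\bC$ lexicographically, with the real part first. Let $\fp_y\subset\fm(\!(t^{-1})\!)$ be the completed sum of the pieces of $y$-degree $\le0$. It is the parahoric subalgebra attached to the real point $\mathrm{Re}\,y+\eta\,\mathrm{Im}\,y$ for small $\eta>0$. We have $\fp_y=\fl_y\oplus\fp_y^+$, where $\fl_y$ is the piece of degree zero. Setting $t=1$ identifies $\fl_y$ with the centraliser of $e^{-2\pi iy}$ in $\fm$.

\begin{lem}\label{l:mon}
Suppose $A\in\fp_y$ has nilpotent component $R\in\fl_y$, and let $y'\in\ft$. Then $d+(y'+A)\dtt$ is regular singular at $\infty$. If $\fl_{y'}=\fl_y$, its monodromy is conjugate to the element with Jordan decomposition $e^{-2\pi iy'}\cdot e^{-2\pi iR(1)}$.
\end{lem}

\begin{proof}
The first claim holds because $y'+A$ lies in a parahoric subalgebra. If $\fl_{y'}=\fl_y$, then $\partial_{y'}+\ad R$ is invertible on each graded piece of $\fp_y^+$. So we can gauge away $A-R$ degree by degree. The connection $d+(y'+R)\dtt$ has the fundamental solution $t^{-y'}t^{-R(1)}$.
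\end{proof}

\begin{lem}\label{l:Birkhoff}
Let $K$ be an $M$-connection on $\Gm$ which is regular singular at $\infty$. Let $su$ be the Jordan decomposition of its monodromy, with $s\in T$. Fix a rational $x$ and a formal trivialisation at $0$. Then there is a global trivialisation, differing from the given one by an element of $P_x$, in which
\[
K=d+(y+A)\dtt,\qquad y\in\ft,\quad A\in\fp_y .
\]
The component $R\in\fl_y$ of $A$ is nilpotent, and $(e^{-2\pi iy},e^{-2\pi iR(1)})$ is $N_M(T)$-conjugate to $(s,u)$.
\end{lem}

\begin{proof}
Regular singular formal connections are classified by their monodromy. So there is a formal trivialisation at $\infty$ in which $K=d+(y+R)\dtt$, with $(y,R)$ giving $(s,u)$. Choose Iwahori subgroups $I$ and $I^\infty$ of the standard apartments, inside the parahoric subgroups of $x$ and $y$. The bundle is trivial on $\Gm$, and we have the Birkhoff decompositions
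\[
M(\!(t)\!)=M[t^{\pm1}]\,I,\qquad M(\!(t^{-1})\!)=\bigcup_{n\in N_M(T)[t^{\pm1}]}(M[t^{\pm1}]\cap I)\,n\,I^\infty .
\]
Hence some global trivialisation differs from the two formal ones by elements of $I$ and $nI^\infty$. Gauging by $I^\infty$ changes $R$ only by conjugation and by terms in $\fp_y^+$. The conjugation can be absorbed by choosing $I^\infty$-representatives modulo the Levi factor, and in any case it leaves the class of $R$ in $\fl_y$ unchanged; we identify $R$ with this class in the last assertion. Gauging by $n$ moves $(y,R)$ by the extended affine Weyl group.
\end{proof}

Call a formal trivialisation at $0$ \emph{$x$-adapted} if adding an element of $\fm_{x,\ge0}$ to the connection matrix never changes the irregular type. This property is preserved by $P_x$.

Every toral formal $M$-connection has an adapted trivialisation. Indeed, after conjugation by $T$, the formal monodromy is the product of an element of finite order and an element of $\exp\ft^w$. Conjugate the first factor to $e^{-2\pi ix}$ with $x$ rational. We obtain a trivialisation which the ramified gauge transformation $t^x$ takes to $d-dQ'+\xi\dtt$, where $Q'$ is a conjugate of $Q$ and $\xi\in\fm$. This transformation takes $\fm_{x,\geq0}$ into $\fm[\![t^{1/n}]\!]$, and such terms do not affect the irregular type.

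\subsection{Kummer pullbacks}
We now take $M=G$. Let $\check\rho$ be the sum of the fundamental coweights.

\begin{thm}\label{t:pullback}
Let $K$ be a rigid connection on $\Gm$ which is regular singular at $\infty$ and has a homogeneous elliptic isoclinic singularity of slope $\nu=r/m$ at $0$. Then $K$ is the pullback under $t\mapsto t^r$ of a connection
\[
d+(y+\psi)\dtt,
\]
where $y\in\ft$ and $\psi\in\fg_x(-1/m)$ is regular semisimple, for some rational $x$. If $r=1$, one can take $x=\check\rho/m$.
\end{thm}

\begin{proof}
Put $x=\check\rho/m$. By \cite[Corollary 5.14]{BS} or \cite[\S2]{JY}, $K$ is formally isomorphic at $0$ to $d+(x+\psi)\dtt$, with $\psi\in\fg_x(-\nu)$ regular semisimple. Apply Lemma \ref{l:Birkhoff}. After conjugating $\psi$ by the Levi factor of $P_x$, we have $K=d+(y+A)\dtt$, where $y+A$ lies in the gauge orbit $\Omega$ of $x+\psi$ under $P_x^+$.

\emph{The orbit $\Omega$.} Let $\fs$ be the centraliser of $\psi$. Then $\fg_x(j)=\fs(j)\oplus[\psi,\fg_x(j+\nu)]$, and $\fs(0)=0$ by ellipticity. A perturbation of $x+\psi$ of degree $j\ge0$ can be removed modulo higher terms. For the second summand we gauge by $\exp\fg_x(j+\nu)$. For the first we gauge by $\exp\fs(j)$, using that $\partial_x$ acts on $\fs(j)$ by $j$. Therefore
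\[
\Omega=\Ad(P_x^+)\psi+\fg_{x,\ge0}.
\]
The same argument shows that the tangent space to $\Omega$ at a connection $\nabla$ is $\nabla(\fg_{x,>0})$.

\emph{A contraction.} Write $A=\sum_{j\geq-\nu}A_j$ according to $x$-degree. For $\varepsilon\in\bC$, put
\[
A_\varepsilon=\sum_j\varepsilon^{m(j+\nu)}A_j,\qquad\nabla_\varepsilon=d+(y+A_\varepsilon)\dtt .
\]
Thus $\nabla_1=K$ and $\nabla_0=d+(y+\psi)\dtt$. The description of $\Omega$ shows that $y+A_\varepsilon\in\Omega$. Also $A_\varepsilon\in\fp_y$; let $R_\varepsilon$ be its component in $\fl_y$.

For $\varepsilon\ne0$, the element $R_\varepsilon$ is obtained from $R$ by a scalar and an inner automorphism of $\fl_y$. So it lies in the nilpotent orbit of $R$, and $R_0$ lies in the closure of this orbit. By \eqref{eq:two} and Lemma \ref{l:mon},
\[
\dim\fl_y^{R_0}\le\nu|\Phi|=\dim\fl_y^R .
\]
Hence all the $R_\varepsilon$ are conjugate, and all the $\nabla_\varepsilon$ are rigid.

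\emph{The family is constant.} Let $\dot A$ be the derivative of $A_\varepsilon$ in $\varepsilon$. At $0$, we have $\dot A\in\nabla_\varepsilon(\fg_{x,>0})$. At $\infty$, the operator $\nabla_\varepsilon$ is bijective on $\fp_y^+$ and on $\fg(\!(t^{-1})\!)/\fp_y$, and it induces $\ad R_\varepsilon$ on $\fl_y$. Since $\dot R\in[R_\varepsilon,\fl_y]$, we get $\dot A\in\nabla_\varepsilon(\fp_y)$.

The de Rham classes on $\Gm$ which are trivial on both formal punctured discs form $\mathrm H^1(\bP^1,j_{!*}\ad_{\nabla_\varepsilon})$; see \cite{BE,FG}. This group vanishes, so $\dot A=\nabla_\varepsilon Y$ with $Y\in\fg[t^{\pm1}]$. There are no formal horizontal sections at $0$, so the local statements give $Y\in\fn:=\fg_{x,>0}\cap\fp_y$.

The Lie algebra $\fn$ is finite-dimensional. It is spanned by spaces $\fg_\alpha t^n$ with $\mathrm{Re}\,\alpha(x-y)>0$, so $\exp\fn$ is a unipotent subgroup of $G[t^{\pm1}]$. This group acts by gauge transformations, with finite stabilisers, on the finite-dimensional affine space $y+\psi+(\fg_{x,>-\nu}\cap\fp_y)$. The curve $y+A_\varepsilon$ is everywhere tangent to the orbits, so it lies in one of them. Thus $K\simeq d+(y+\psi)\dtt$. This proves the theorem if $r=1$.

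\emph{Descent.} Choose an integer $a$ with $ar\equiv1\pmod m$. Put $x'=ax$ and $\xi=rx'-x$, a cocharacter of $T$. Each term of $\psi$ lies in some $\fg_\alpha t^n$ with $\mathrm{ht}(\alpha)+mn=-r$. Gauging by $t^{-\xi}$ replaces $y$ by $y+\xi$ and $n$ by $rn'$, where $n'=-(1+a\,\mathrm{ht}(\alpha))/m$ is an integer. The new matrix is a function of $t^r$, and $\alpha(x')+n'=-1/m$. So $K$ is a pullback of the required form, with $x'$ in place of $x$.
\end{proof}

\section{The number of singular points}\label{s:points}

\subsection{Statement}
We use the following theorem of Guralnick, Malle and Tiep.

\begin{thm}[{\cite[Theorem 1.1 and \S5]{GMT}}]\label{t:GMT}
Let $g_1,g_2\in G$ be nontrivial elements such that $Z_G(g_1)Z_G(g_2)$ is dense in $G$. Then, up to order and lifting to $\SP_{2n}$ in type $C$, the pair appears in the following table.
\[
\begin{tabular}{|c|c|c|}
\hline
Root system & Semisimple element & Unipotent element\\ \hline
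$B_n$, $n\ge2$ & negative of a reflection & Jordan blocks of size $\le2$\\ \hline
$C_n$, $n\ge2$ & involution of $\SP_{2n}$ & long root element\\ \hline
$F_4$ & involution with centraliser $B_4$ & long root element\\ \hline
$G_2$ & order $3$ with centraliser $A_2$ & long root element\\ \hline
\end{tabular}
\]
\end{thm}

\begin{thm}\label{t:points}
Let $\nabla$ be a rigid connection on $X$ with a toral singularity at a point $0$. Then $X\simeq\bP^1$, there are at most two other singular points, and they are regular. If there are two, their monodromies are as in Theorem \ref{t:GMT}. In particular, there is at most one if $G$ is simply laced.
\end{thm}

Since $c_0>0$, formula \eqref{eq:Euler} shows that $X$ has genus zero. The rest follows from Propositions \ref{p:cut} and \ref{p:deform} below. The latter is not needed when the singularity is elliptic.

\subsection{Cutting the curve}
Let $\nabla$ be a connection on $\bP^1$ with singular points $0,v_1,\dots,v_k$. Choose paths to a base point so that the monodromies satisfy $gg_1\cdots g_k=1$. We obtain subalgebras $\fh_0\subset\fg^g$ and $\fh_i=\fh_{v_i}\subset\fg^{g_i}$. Put $c_i=c_{v_i}$ and $\fh=\fh_1\cap\dots\cap\fh_k\subset\fg^g$. The global horizontal sections of $\ad_\nabla$ form $\fh_0\cap\fh$.

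Let $K$ be the connection on $\Gm$ which has the same germ as $\nabla$ at $0$ and is regular singular at $\infty$. Its adjoint horizontal sections form $\fh_0$, so
\begin{equation}\label{eq:cap}
h^1(K)=c_0+\dim C(g)-2\dim\fg+2\dim\fh_0 .
\end{equation}

\begin{prop}\label{p:cut}
Suppose that $\nabla$ is rigid and $\fh_0=0$. Then $K$ is rigid, the $v_i$ are regular singular, and $k\le2$. If $k=2$, then $\fg^{g_1}+\fg^{g_2}=\fg$, and the pair $(g_1,g_2)$ is as in Theorem \ref{t:GMT}.
\end{prop}

\begin{proof}
By \eqref{eq:Euler} and \eqref{eq:cap},
\[
h^1(\nabla)=h^1(K)+\sum_{i=1}^k(c_i-\codim\fh_i)+\Big(\sum_{i=1}^k\codim\fh_i-\codim\fh\Big)+\dim(\fg^g/\fh).
\]
Every term on the right is nonnegative, so every term vanishes. By Lemma \ref{l:local}, each $v_i$ is regular singular, and so $\fh_i=\fg^{g_i}$. The vanishing of the third term says that $\fg\to\bigoplus_i\fg/\fh_i$ is surjective. Hence $\fg^{g_i}+\fg^{g_j}=\fg$ for $i\ne j$, and $Z_G(g_i)Z_G(g_j)$ is dense. By Theorem \ref{t:GMT}, one of $g_i,g_j$ is semisimple and the other is unipotent. This cannot hold for all pairs among three nontrivial elements.
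\end{proof}

\subsection{Families of conjugacy classes}
To remove the hypothesis $\fh_0=0$, we need three lemmas. Let $\Delta$ be a small disc with coordinate $z$, which we shrink when necessary.

Let $M$ be $G$ or a Levi subgroup containing $T$. Let $s\colon\Delta\to T$ be holomorphic, and let $u\in M$ be a unipotent element commuting with all $s(z)$. For $z\ne0$, the $M$-class of $s(z)u$ has constant dimension $d_0$. We call a holomorphic map $g\colon\Delta\to M$ an \emph{$M$-good curve} if $g(z)$ lies in this class for $z\neq0$, and the $M$-class of $g(0)$ also has dimension $d_0$.

\begin{lem}\label{l:good}
\begin{enumerate}
\item[(i)] $M$-good curves exist. If $g$ is one, then every limit as $z\to0$ of $M$-conjugates of $s(z)u$ lies in the closure of the $M$-class of $g(0)$.
\item[(ii)] After a substitution $z\mapsto z^n$, any two $M$-good curves are conjugate by a holomorphic map $\Delta\to M$.
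\end{enumerate}
\end{lem}

\begin{proof}
Let $L\subset M$ be the Levi subgroup whose roots are those constant along $s$. Let $P=LU_P$ be a parabolic subgroup of $M$, and let $C_L$ be the $L$-class of $s(0)u$. Note that $s(z)s(0)^{-1}$ is central in $L$. Consider
\[
\cY=M\times^P\{(b,z)\mid b\in s(z)s(0)^{-1}\overline{C_L}\,U_P\}.
\]
Conjugation defines a proper map $\cY\to M\times\Delta$. The fibre $\cY_0$ is irreducible of dimension $d_0$. By Lusztig--Spaltenstein induction \cite{LS} in $Z_M(s(0))^\circ$, its image is the closure of a single class of dimension $d_0$. This class contains $s(0)uu'$ for some $u'\in U_P$. For $z\ne0$, the element $s(z)$ has no eigenvalue $1$ on $\mathrm{Lie}(U_P)$, so $s(z)uu'$ is conjugate to $s(z)u$. Thus $s(z)uu'$ is a good curve, and (i) follows by properness.

After a substitution, two good curves lift to sections $\tilde g_1,\tilde g_2$ of $\cY\to\Delta$, again by properness. At $z=0$, both lifts have orbits of dimension at least $d_0$, so they lie in the open orbit of $\cY_0$. Along this orbit, $\cY\to\Delta$ is smooth. The map $M\times\Delta\to\cY$, $(k,z)\mapsto k\tilde g_1(z)$, is therefore a submersion whose image contains $\tilde g_2(0)$. Lifting $\tilde g_2$ through it proves (ii).
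\end{proof}

\begin{lem}\label{l:single}
Let $V=\fm^\perp\subset\fg$, and let $\chi$ be a character of $M$. Let $g'\colon\Delta\to M$ and $g,k\colon\Delta\to G$ be holomorphic, with $g(z^n)=k(z)g'(z)k(z)^{-1}$. If $\dim V^{g'(z)}$ is constant on $\Delta$, then $\chi(g'(z))$ is a function of $z^n$.
\end{lem}

\begin{proof}
Let $\zeta^n=1$. The element $k(\zeta z)^{-1}k(z)$ is close to $1$ and conjugates $g'(z)$ to $g'(\zeta z)$. Fix a complement $V'$ of $V^{g'(0)}$ in $V$. Write this element as $be^{Y'}e^{Y}$, with $b\in M$ and with $Y'\in V'$ and $Y\in V^{g'(z)}$ small. Then $e^{Y'}g'(z)e^{-Y'}\in M$.

The map $V'\to G/M$, $Y'\mapsto e^{Y'}g'(z)e^{-Y'}M$, has differential $1-\Ad g'(z)$ at the origin. This is injective for all small $z$, including $z=0$. Hence $Y'=0$, and $g'(\zeta z)=bg'(z)b^{-1}$.
\end{proof}

The third lemma concerns a quasi-Hamiltonian $G$-variety $\cP$, with two-form $\omega$ and moment map $\mu\colon\cP\to G$. We recall the facts we need from \cite{AMM}.
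\begin{itemize}
\item A conjugacy class $C$ is quasi-Hamiltonian. Up to a universal constant, its form $\omega_C$ takes the value $\kappa(\xi_1,(g-g^{-1})\xi_2)$ on the tangent vectors at $g$ generated by $\xi_1,\xi_2\in\fg$.
\item On each $G$-orbit in $\cP$, the form $\omega$ is the pullback of $\omega_C$.
\item The map $\mu$ is a submersion at points with finite stabiliser, and $\omega$ is nondegenerate where $\mu=1$.
\item A product of two such varieties is quasi-Hamiltonian with moment map $\mu_1\mu_2$. Its form agrees with $\omega_1+\omega_2$ on $\ker d(\mu_1\mu_2)$.
\end{itemize}

\begin{lem}\label{l:divisor}
Suppose that $\cP$ is irreducible and its general $G$-orbit has codimension at most $a$. Let $D$ be a prime divisor on which a nonzero invariant regular function vanishes. Then $\dim C(\mu(p))\ge\dim\cP-2a$ for general $p\in D$.
\end{lem}

\begin{proof}
Let $B=TU_B$ be a Borel subgroup, and let $\fu=\mathrm{Lie}(U_B)$. We first construct a two-form $\varpi$ on $G\times B$ with the following property. If $(k,b)$ is a holomorphic family in which $b\bmod U_B$ is constant and $kbk^{-1}$ stays in one class $C$, then $\varpi$ and $\omega_C$ have the same pullback.

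Put $\theta=k^{-1}dk$ and $\beta=b^{-1}db$. After conjugation by $k^{-1}$, a tangent vector to such a family is generated by $\xi=\theta+\eta$, where $(b^{-1}-1)\eta=\beta$. Thus
\[
\kappa(\xi_1,(b-b^{-1})\xi_2)=\kappa(\theta_1,(b-b^{-1})\theta_2)-\kappa(\theta_1,(1+b)\beta_2)+\kappa(\theta_2,(1+b)\beta_1)+\kappa(\eta_1,(b-b^{-1})\eta_2).
\]
We define $\varpi$ by the first three terms. It remains to see that the last term vanishes, that is, that $C\cap sU_B$ is isotropic for $s\in T$.

This variety is swept out under $U_B$ by elements $se^Y$, where $Y\in\fu\cap\fg^s$ lies in finitely many nilpotent orbits of $\fg^s$. A direction $\eta_1\in\fu$ contributes $-\kappa(\eta_1,(1+b)\beta_2)=0$. For the remaining directions, $\eta_i\in\fg^s$ and $[Y,\eta_i]\in\fu$. They contribute
\[
2\kappa(\eta_1,\sinh(\ad Y)\eta_2)=2\kappa(\eta_1,[Y,\eta_2]),
\]
since the higher terms pair two elements of $\fu$. This vanishes because a nilpotent orbit meets the nilradical of a Borel subalgebra in a Lagrangian subvariety \cite[Theorem 3.3.7]{CG}.

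Now choose a finite normal cover $\cP^\sharp\to\cP$ which admits a rational choice of Borel subgroup containing $\mu$. Let $D^\sharp$ be a prime divisor over $D$. Near a general point $p^\sharp\in D^\sharp$, the variety $\cP^\sharp$ is smooth and $D^\sharp\to D$ is \'etale. The choice of Borel subgroup is regular there, since $G/B$ is complete. So locally $\mu=kbk^{-1}$, and the given invariant function is a power of a local equation $z$ of $D^\sharp$.

Along lifts of general $G$-orbits, both $z$ and $b\bmod U_B$ are constant, and $\omega=\varpi$. Let $\Lambda$ be a limit at $p^\sharp$ of tangent spaces to these lifts. Then $\dim\Lambda\ge\dim\cP-a$ and $\omega=\varpi$ on $\Lambda$. Moreover, $\Lambda$ is tangent to the fibre of $D^\sharp\to B/U_B$. As $p^\sharp$ is general, this fibre is smooth at $p^\sharp$ and locally maps to the single class $C'=C(\mu(p))$. Hence $\omega=\mu^*\omega_{C'}$ on $\Lambda\subset T_pD$.

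Embed $\Lambda$ in the tangent space of $\cP\times C'^{-1}$ at $(p,\mu(p)^{-1})$ as a graph. It is isotropic for the form on the product, which is nondegenerate at this point. Therefore $2\dim\Lambda\le\dim\cP+\dim C'$.
\end{proof}

\subsection{Deforming the formal monodromy}

\begin{prop}\label{p:deform}
Let $\nabla$ be a rigid connection on $\bP^1$ with a toral singularity at $0$. Then there is a rigid connection with $\fh_0=0$ which has the same irregular type at $0$ and the same formal types elsewhere.
\end{prop}

\begin{proof}
\emph{Step 1: a family of rigid connections.} Let $(Q_i,f_i)$ be the formal type at $v_i$. Put $\cP_i=G\times^{Z_i}\Sto_i$, with $\mu_i[k,S]=k\mon(f_i,S)k^{-1}$. This variety has dimension $c_i$. It is quasi-Hamiltonian, being the reduction at the class of $f_i$ of the space of framed Stokes data on a disc \cite[Theorem 1]{BY}. Let $\cP=\cP_1\times\dots\times\cP_k$, with moment map $\mu=\mu_1\cdots\mu_k$. The stabiliser of a point of $\cP$ has Lie algebra $\fh$.

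At $0$ we let the formal monodromy vary, and put
\[
\cM=\{(\sigma,p)\in(fT\times\Sto_0)\times\cP\mid\mon(\sigma)\mu(p)=1\}.
\]
Each point of $\cM$ defines a connection with the same conductors as $\nabla$. By \eqref{eq:Euler}, it is rigid as soon as $\fh_0\cap\fh=0$. At such a point, the moment map of $\cP_0\times\cP$ is a submersion. So $\cM$ is smooth there, and $\cM\to fT$ is a submersion.

Let $\cM^\circ$ be the irreducible component through a point defining $\nabla$. The space $\fh_0$ is cut out of $\ft^w$ by a set of roots, so it takes finitely many values. After shrinking $\cM^\circ$, we may assume that its points are rigid, and that $\fa=\fh_0$ and $\dim C(\mon\sigma)$ are constant on it. If $\fa=0$, we are done. We assume that $a=\dim\fa>0$ and derive a contradiction.

\emph{Step 2: a dimension count.} Let $M=Z_G(\fa)$ and $V=\fm^\perp$. The data $\sigma$ lie in $M$, so $K$ is an $M$-connection and $\fa$ is the centre of $\fm$. The image of $g=\mon(\sigma)$ in $M/[M,M]$ is that of the formal monodromy. It therefore ranges over a dense subset of a torus of dimension $a$. Also $\fh\oplus\fa\subset\fg^g$, so the orbit of $p$ has dimension at least $\dim C(g)+a$.

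As $(\sigma,p)$ varies in $\cM^\circ$, these orbits thus sweep out a subset of $\cP$ of dimension at least $\dim C(g)+2a$. On the other hand, \eqref{eq:Euler} and \eqref{eq:cap} give
\[
\dim\cP=2\dim\fg-c_0=\dim C(g)+2a-h^1(K).
\]
So the subset is dense, $h^1(K)=0$, and $\dim C(g)=\dim\cP-2a$. The general orbit in $\cP$ has codimension at most $a$.

Consider any $M$-connection on $\Gm$ with the given irregular type at $0$, a regular singularity at $\infty$, and monodromy $g'$. The connection associated with $V$ has no formal horizontal sections at $0$, because the singularity is toral. Hence \eqref{eq:Euler} gives
\begin{equation}\label{eq:V}
\dim V^{g'}\le\Irr_0(V).
\end{equation}
For $K$ we have equality, because $h^1(K)=0$.

\emph{Step 3: a multivalued unit on $\cP$.} Up to conjugacy, $M$ has finitely many pairs consisting of a connected semisimple centraliser and a unipotent element of it. So there is a unipotent $u\in M$ such that, for general $(\sigma,p)\in\cM^\circ$, the element $g$ is $M$-conjugate to $su$ for some $s\in T$ commuting with $u$.

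Choose an irreducible variety of such triples $(\sigma,p,s)$ which dominates $\cM^\circ$. Let $\cP'\subset\cP\times T$ be the closure of the set of all pairs $(kp,s)$ with $k\in G$. Then $\cP'$ is irreducible, and it is finite and surjective over $\cP$. Fix a nontrivial character $\chi$ of $M$. By Step 2, $\chi(s)$ is a nonconstant unit on $\cP'$.

\emph{Step 4: $\chi(s)$ is unramified along every prime divisor $D\subset\cP$.} Let $Y$ be the closure of the image of $\cP$ in $T/W$ under $p\mapsto\mu(p)^{-1}$. Then $\chi(s)$ is algebraic over $\bC(Y)$, so the claim is clear if $D$ dominates $Y$. Otherwise Lemma \ref{l:divisor} applies to $D$.

Take a disc $p(\tau)$ transverse to $D$ at a general point. Any lift of it to $\cP'$ has the form $(p(z^n),s(z))$. We must show that $\chi(s(z))$ is a function of $z^n$. By Lemma \ref{l:divisor}, $\mu(p(z^n))^{-1}$ is a $G$-good curve for $s(z)u$.

For $z\ne0$, the element $s(z)u$ is the monodromy of an $M$-connection for which equality holds in \eqref{eq:V}. Fix $z_1\neq0$. Apply Lemma \ref{l:Birkhoff} to the corresponding connection, starting from an adapted trivialisation at $0$, and write it as $d+(y+A)\dtt$. After conjugating $s(z)$ and $u$ by $N_M(T)$, we can choose a holomorphic $y(z)$ with $y(z_1)=y$ and $e^{-2\pi iy(z)}=s(z)$. Then $\fl_{y(z)}=\fl_y$ for $z\ne0$.

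The connections $d+(y(z)+A)\dtt$, for $z\in\Delta$, have the same irregular type at $0$ and are regular singular at $\infty$. For $z\ne0$, their monodromy is conjugate to $s(z)u$ by Lemma \ref{l:mon}. The monodromy $g_0$ at $z=0$ is therefore a limit of conjugates of $s(z)u$. Let $g'$ be an $M$-good curve. By Lemma \ref{l:good}(i) and \eqref{eq:V},
\[
\dim V^{g'(0)}\le\dim V^{g_0}\le\Irr_0(V)=\dim V^{g'(z)}\qquad(z\ne0).
\]
So $\dim V^{g'(z)}$ is constant, and $g'$ is also $G$-good. By Lemma \ref{l:good}(ii), after increasing $n$, it is holomorphically conjugate to $\mu(p(z^n))^{-1}$. Lemma \ref{l:single} now shows that $\chi(s(z))=\chi(g'(z))$ is a function of $z^n$.

\emph{Step 5: conclusion.} By purity of the branch locus, $\chi(s)$ is a nonconstant unit on a connected finite \'etale cover of $\cP$. The variety $\prod_{i=1}^k(G^{\mathrm{sc}}\times\Sto_i)$ is simply connected and surjects onto $\cP$, so it dominates this cover. But it has no nonconstant units. This is the desired contradiction.
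\end{proof}

\section{Rigidity for Coxeter singularities}\label{s:main}

\subsection{Main theorem}
Let $r$ be a positive integer coprime to $h$. Recall the connections $\nabla^\lambda_{r,y}$ from \eqref{eq:normal}. For $y\in\ft$, let $\gamma_y$ be a regular element of $G$ with semisimple part $e^{-2\pi iy/r}$. It is unique up to conjugacy.

\begin{thm}\label{t:main}
Let $\nabla$ be a connection on $X$ with a Coxeter singularity of slope $r/h$ at a point $0$. Then $\nabla$ is rigid if and only if $X\simeq\bP^1$ and one of the following holds.
\begin{enumerate}
\item[(i)] In a suitable coordinate, the homogenisation of $\nabla$ is isomorphic to some $\nabla^\lambda_{r,y}$ whose monodromy $\gamma_y^r$ satisfies $\dim\fg^{\gamma_y^r}=r\ell$.
\item[(ii)] There are exactly two other singular points, both regular, and $r$ and the two monodromies are as follows.
\[
\begin{tabular}{|c|c|c|c|}
\hline
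Root system & $r$ & Semisimple monodromy & Unipotent monodromy\\ \hline
$B_n$, $n$ even & $n-1$ & negative of a reflection & Jordan type $(2^n,1)$\\ \hline
$C_n$, $n$ even & $n-1$ & involution of type $\SP_n\times\SP_n$ & long root element\\ \hline
$F_4$ & $5$ & involution of type $B_4$ & long root element\\ \hline
$G_2$ & $1$ & order $3$, of type $A_2$ & long root element\\ \hline
\end{tabular}
\]
\end{enumerate}
Every row in (ii) occurs. Case (i) occurs if and only if $r=1$, $r=h+1$, or $r$ is as follows.
\[
\begin{tabular}{|c|c|}
\hline
Root system & Conditions on $r$\\ \hline
$A_{n-1}$ & $r\mid n\pm1$\\ \hline
$B_n$, $C_n$ & $r\mid n\pm1$ or $r\mid 2n\pm1$\\ \hline
$D_n$ & $r\mid n$, or $r\mid 2n-1$, or $r$ is a proper divisor of $n-2$ or of $2n-3$\\ \hline
$F_4$ & $r=5$\\ \hline
$E_7$, $E_8$ & $r=7$\\ \hline
\end{tabular}
\]
\end{thm}

The proof also lists all monodromies in case (i); see \S\S\ref{ss:classical}--\ref{ss:exceptional}. Other isoclinic slopes give no further examples like (ii).

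\begin{thm}\label{t:three}
Suppose that a rigid connection has at least three singular points, one of which is isoclinic. Then this is a Coxeter singularity, and we are in case (ii) of Theorem \ref{t:main}.
\end{thm}

\subsection{Reduction to powers of regular elements}
The connection $\nabla^\lambda_{1,y}$ has a Coxeter singularity of slope $1/h$ at $0$ and a simple pole at $\infty$. Its monodromy has semisimple part conjugate to $e^{-2\pi iy}$, and it is regular by \eqref{eq:two}. Since $\nabla^\lambda_{r,y}$ is the pullback of $\nabla^{\lambda/r}_{1,y/r}$ under $t\mapsto t^r$, its monodromy is $\gamma_y^r$. For a regular element $\gamma$, define the \emph{defect}
\[
\delta(\gamma)=r\ell-\dim\fg^{\gamma^r}.
\]
By \eqref{eq:two}, $\delta(\gamma_y)=h^1(\nabla^\lambda_{r,y})\ge0$. In particular, the connections in (i) are rigid.

Conversely, let $\nabla$ be rigid with at most one other singular point, which we place at $\infty$. By Theorem \ref{t:points}, this point is regular. By Theorem \ref{t:pullback}, the homogenisation of $\nabla$ is the pullback of a homogeneous connection of slope $1/h$. The latter is regular singular at $\infty$, and it is rigid by \eqref{eq:two}. So Theorem \ref{t:pullback} applies to it with $x=\check\rho/h$. The regular semisimple elements of $\fg_x(-1/h)$ are the $T$-conjugates of the $\lambda(N+t^{-1}E)$. Hence we are in case (i).

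It remains to find the regular elements of defect zero, and to treat three singular points. If $r=1$, every regular element has defect zero. If $r=h+1$, the condition is $\gamma^r=1$, which $e^{2\pi i\check\rho/r}$ satisfies. If $r>h+1$, there is no solution. From now on $r>1$.

\subsection{Classical groups}\label{ss:classical}
For a partition $\bd$ with column lengths $a_1\ge a_2\ge\cdots$, put
\[
D(\bd)=\sum_ja_j(r-a_j),\qquad o(\bd)=\text{the number of odd parts of }\bd .
\]
Call $\bd$ \emph{balanced} if it has the form $(k^{r-1},k+\epsilon)$ with $\epsilon\in\{0,\pm1\}$, where zero parts are discarded. Call it \emph{rectangular} if $\epsilon=0$. A balanced partition of $d\geq 0$ exists if and only if $d\equiv0,\pm1\pmod r$.

Suppose that $\bd$ has at most $r$ parts. Then $D=0$ if $\bd$ is rectangular. Otherwise $D\ge r-1$, with equality exactly when $\bd$ is balanced. A unipotent element of Jordan type $\bd$ has centraliser of dimension $\sum a_j^2$ in $\GL$, $\frac12(\sum a_j^2+o)$ in $\SP$, and $\frac12(\sum a_j^2-o)$ in $\SO$ \cite[\S6.1]{CM}. The formulae for the defect below do not use that $r$ is coprime to $h$, except that $r$ must be odd in types $B$, $C$ and $D$.

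\subsubsection{Type $A_{n-1}$}
A regular element of $\GL_n$ has one Jordan block for each eigenvalue. So the Jordan types of $\gamma^r$ at its eigenvalues are arbitrary partitions with at most $r$ parts. Summing over these,
\begin{equation}\label{eq:typeA}
\delta(\gamma)=\sum D(\bd)-(r-1).
\end{equation}
The defect vanishes if and only if all the Jordan types are balanced and exactly one is not rectangular. This can be arranged if and only if $r\mid n\pm1$.

\subsubsection{Contributions of the eigenspaces}
In types $B$, $C$ and $D$, lift $\gamma$ to $\SP$ or $\SO$. The defect is a sum of contributions from the generalised eigenspaces of $\gamma^r$.

A pair of inverse eigenvalues other than $\pm1$ contributes $D(\bd)$. This vanishes exactly when $\bd$ is rectangular. The two eigenspaces then have total dimension divisible by $2r$.

Now consider an eigenvalue $\pm1$ of $\gamma^r$, with multiplicity $d$ and Jordan type $\bd$. Its $r$th roots are $\pm1$ itself and $(r-1)/2$ inverse pairs. So $\bd$ consists of $(r-1)/2$ arbitrary pairs of equal parts, possibly zero, together with the Jordan type of a regular unipotent element. There are three cases.

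\begin{enumerate}
\item[(a)] \emph{A symplectic eigenspace.} The regular unipotent has one even part, and the contribution is $\frac12(D-o)$. If $\bd$ is rectangular, then $D=o=0$. Otherwise $D\ge r-1\ge o$, since $o$ is even. A balanced non-rectangular partition of an even number has $k$ odd and $o=r-1$. So the contribution is nonnegative, and it vanishes if and only if $\bd$ is balanced.

\item[(b)] \emph{An orthogonal eigenspace with $d$ odd.} The regular unipotent has one odd part, and the contribution is $\frac12(D+o-r)$. If $\bd$ is rectangular, then $o=r$. Otherwise $D\ge r-1$ and $o\ge1$. A balanced non-rectangular partition of an odd number has $k$ even and $o=1$. We reach the same conclusion as in (a).

\item[(c)] \emph{An orthogonal eigenspace with $d>0$ even.} The contribution is $\frac12(D+o)$. If the regular unipotent is absent, then $\bd$ has fewer than $r$ parts, and the contribution is positive. Otherwise $\bd=\bd'\cup(1)$ with $\bd'$ as in (b). If $\bd'$ has $a_1'$ parts, the contribution equals
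\[
\tfrac12\big(D(\bd')+o(\bd')-r\big)+(r-a_1').
\]
It is nonnegative, and it vanishes if and only if $\bd'$ is balanced with $r$ nonzero parts. Among balanced partitions of odd numbers, this excludes only $\bd'=(1)$.
\end{enumerate}

All these balanced partitions arise from regular elements, since the part $k+\epsilon$ has the parity of the total. So the multiplicities $d$ that allow a zero contribution are
\[
d\equiv0,\pm1\ (\mathrm{mod}\ r)\ \text{ in (a) and (b)},\qquad d\equiv0,1,2\ (\mathrm{mod}\ r),\ d\ne2\ \text{ in (c)}.
\]
Let $d_\pm$ be the multiplicities of $\pm1$. All congruences below are modulo $r$.

\subsubsection{Type $B_n$}
Here $d_+$ is as in (b), $d_-$ is as in (c), and $2n+1\equiv d_++d_-$. As $r\nmid 2n$, we need $2n\equiv\pm1$ or $\pm2$. If $2n\equiv-1$ or $-2$, we take $(d_+,d_-)=(2n+1,0)$. If $2n\equiv1$ or $2$, we take $(d_+,d_-)=(1,2n)$.

\subsubsection{Type $C_n$}
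Both $d_\pm$ are as in (a), so again we need $2n\equiv\pm1$ or $\pm2$. If $2n\equiv\pm1$, we take $d_+=2n$. If $2n\equiv\pm2$, then $n\ge r\pm1$, and we take $d_+=r\pm1$ and $d_-=2n-d_+$.

\subsubsection{Type $D_n$}
Both $d_\pm$ are as in (c). As $r\nmid2n-2$, we need $2n\equiv0,1,3$ or $4$. In the first two cases, we take $d_+=2n$. Otherwise $r\ge5$, and the residues of $d_\pm$ are $\{1,2\}$ or $\{2,2\}$.

The least admissible multiplicities with residues $1$ and $2$ are $r+1$ and $2r+2$. So the conditions are $2n-3\ge3r$ and $2n-4\ge4r$, respectively. They say that $r$ is a proper divisor of $2n-3$ or of $n-2$. They are sufficient, as we see by taking $d_+=2r+2$ and $d_-=2n-d_+$.

\subsection{Exceptional groups}\label{ss:exceptional}
We may assume that $1<r<h$. Then $r$ is a prime with $r\ge5$, and $r\geq7$ for $E_8$. Let $H$ be the connected centraliser of the semisimple part of $\gamma^r$, and let $\fz$ be the centre of $\mathrm{Lie}(H)$. Then $\gamma$ is a regular element of $H$. Its images $\gamma_i$ in the simple factors of the adjoint group of $H$ are regular, and the $\gamma_i^r$ are unipotent. We have
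\[
\delta(\gamma)=(r-1)\dim\fz+\sum_i\delta(\gamma_i).
\]
By \eqref{eq:typeA}, a factor $A_{k-1}$ with $r\mid k$ has defect at least $1-r$. Every other factor has nonnegative defect. For classical factors this is \S\ref{ss:classical}, and for exceptional ones it holds because $r$ is coprime to their Coxeter numbers. Factors $A_1$ and $A_2$ have positive defect, since $r\ge5$. Suppose now that $\delta(\gamma)=0$.

\subsubsection{The case $H=G$}
Here the monodromy is unipotent, and the answer is known. Every unipotent class occurring for slope $r/h$ has the monodromy of the connection of \cite{KS} in its closure; see \cite{JY} and \cite[Theorem 1 and \S3.5]{KW}. By \eqref{eq:two}, the two classes coincide, and the connection of \cite{KS} is rigid. By \eqref{eq:KS}, this happens exactly for $E_7$ and $r=7$, with the class $A_2+3A_1$.

\subsubsection{The case $\fz\ne0$}
There must be a factor $A_{k-1}$ with $r\mid k$. As $k\le\ell\le8$, we have $k=r\in\{5,7\}$, and there is room for only one such factor. Hence $\dim\fz=1$, and the other factors have defect zero. Their total rank is $\ell-r\le2$, and $G$ is simply laced. Since $A_1$ and $A_2$ are excluded, there are no other factors.

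Thus $G=E_7$, $r=7$, and $\gamma^7$ is semisimple with centraliser of type $A_6$. Every such class occurs. Indeed, the centre of the Levi subgroup $H$ is connected, so any seventh root in $T$ can be made regular by multiplying it by a $7$-torsion element of $T$.

\subsubsection{The case $\fz=0$ and $H\ne G$}
The diagram of $H$ is obtained by deleting a node from the extended Dynkin diagram. The possibilities with no factor $A_1$ or $A_2$ are
\[
B_4\subset F_4,\qquad A_7\subset E_7,\qquad D_8,\ A_8,\ 2A_4,\ D_5+A_3\subset E_8 .
\]
Every factor must have defect zero. The condition $r\mid k\pm1$ for $A_{k-1}$ rules out the last three, and it forces $r=7$ for $A_7$. For $B_4$, case (b) with $d=9$ gives $r=5$. For $D_8$, case (c) with $d=16$ gives $r=7$. The monodromies are as follows.
\[
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $r$ & $H$ & Unipotent part in $H$\\ \hline
$F_4$ & $5$ & $B_4$ & $(2^4,1)$\\ \hline
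$E_7$ & $7$ & $A_7$ & $(2,1^6)$\\ \hline
$E_8$ & $7$ & $D_8$ & $(3,2^6,1)$\\ \hline
\end{tabular}
\]
All three occur. In each case, $H$ is the connected centraliser of an involution $s$. It is related to $\SO_9$, $\SL_8$ or $\SO_{16}$ by isogenies of $2$-power degree. So \S\ref{ss:classical} provides a regular $\gamma'\in H$ whose $r$th power is unipotent of the stated type. The orders of $s$ and of the semisimple part of $\gamma'$ are coprime. Hence $\gamma=s\gamma'$ is regular in $G$, and $\gamma^r=s\gamma'^{\,r}$.

\subsection{Three singular points}

\subsubsection{Proof of Theorem \ref{t:three}}
By Theorem \ref{t:points}, there are exactly two other singular points. They are regular, with monodromies $g_1,g_2$ as in Theorem \ref{t:GMT}, where $g_1$ is semisimple. Let $\nu=r/m$ be the slope. By \eqref{eq:Euler}, rigidity gives
\begin{equation}\label{eq:three}
\nu|\Phi|-\dim\ft^w=\dim\fg-\dim C(g_1)-\dim C(g_2).
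\end{equation}
For $G_2$ the right side is $14-6-6=2$, and for $F_4$ it is $52-16-16=20$. So $\nu<1$ and $w\ne1$. In these Weyl groups, every nontrivial regular element is elliptic. Hence $\nu=1/6$ and $\nu=5/12$, respectively.

In types $B_n$ and $C_n$, the standard representation has irregularity $\iota=2n\nu$ at $0$, and $\nu|\Phi|=n\iota$.

In type $C_n$, lift the connection to $\SP_{2n}$ so that $g_2$ is a transvection and $g_1$ has eigenvalues $1,-1$ with multiplicities $2a\ge2b>0$. The conductors of the standard representation are $2n+\iota$, $2b$ and $1$, and it has no horizontal sections. So \eqref{eq:Euler} gives $\iota\ge\iota_0:=2a-1$. The two classes have dimensions $4ab$ and $2n$, and \eqref{eq:three} becomes
\[
\dim\ft^w=n(\iota-\iota_0)+2b(a-b).
\]

In type $B_n$, let $g_2$ have $2k$ Jordan blocks of size $2$, so that $0<2k\le n$. Twist the standard representation by the quadratic character ramified at $0$ and $v_1$. The conductors are then $2n+1+\iota-\epsilon$, $1$ and $2k$, where $h^0=h^2\le\epsilon\le1$. So \eqref{eq:Euler} gives $\iota\ge\iota_0:=2n-2k-1$. The two classes have dimensions $2n$ and $4k(n-k)$, and \eqref{eq:three} becomes
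\[
\dim\ft^w=n(\iota-\iota_0)+2k(n-2k).
\]

In both formulae the last term is nonnegative. If it vanishes, then $n$ is even, the classes are those of Theorem \ref{t:main}(ii), and $\iota_0=n-1$.

Suppose that $\iota>\iota_0$. Since $\dim\ft^w\le n$, we get $w=1$ and $\iota=n$. Then $m=1$ and $\nu=1/2$, which is absurd. So $\iota=\iota_0$ is odd, and therefore $m$ is even. The element $w^{m/2}$ negates a regular vector, so it equals $-1$. Hence $\ft^w=0$, the last term vanishes, and $\nu=(n-1)/2n$ with $n$ even. \qed

\subsubsection{End of the proof of Theorem \ref{t:main}}
Each row of (ii) satisfies \eqref{eq:three}, so every connection with these local data is rigid. It remains to construct one. Let $s\in T$ be the semisimple element of the row, and let $\cO$ be the nilpotent orbit corresponding to the unipotent class.

All long roots occur in $\fg^s$, and $\overline\cO$ contains no short root vector. A nonzero closed $T$-stable cone in $(\fg^s)^\perp$ would contain a root vector. Hence $\overline\cO\cap(\fg^s)^\perp=0$, and the projection $\overline\cO\to\fg^s$ is finite. At a general $e\in\cO$, it is therefore an immersion. This means that $\fg^e+\fg^s=\fg$.

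Put $u=\exp e$. If $Y$ is fixed by $su$, then $(u-1)Y=(s^{-1}-1)Y$. This vector is orthogonal to $\fg^u+\fg^s=\fg$, so it is zero. Thus $\fg^{su}=\fg^s\cap\fg^u$, which has dimension $r\ell$ by \eqref{eq:three}.

We claim that $su$ is the $r$th power of a regular element. If $r=1$, this has just been shown.

In type $F_4$, the group $Z_G(s)$ has a dense orbit on $\overline\cO$. So the image of $s\exp e'$ in $T/W$ is independent of $e'\in\overline\cO$, and the semisimple part of $su$ is conjugate to $s$. The unipotent part lies in a class of $B_4$ of dimension $36-20=16$. The only such class is $(2^4,1)$, so the claim follows from \S\ref{ss:exceptional}.

In types $B$ and $C$, write $e=e_++e_-$ according to the eigenvalues of $s$. In the descriptions below, $e_+$ and $e_-$ commute. So $\exp(e_-/2)$ conjugates $su$ to $s\exp e_+$.

For $C_n$, identify $\fg$ with the symmetric square of the standard representation. Then $e=(\xi_++\xi_-)^2$, where $\xi_\pm$ are nonzero eigenvectors of $s$. Thus $e_+=\xi_+^2+\xi_-^2$ has type $(2,1^{r-1})$ on each eigenspace.

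For $B_n$, identify $\fg$ with the exterior square. Then $e=\xi_1\wedge\xi_2+\dots+\xi_{n-1}\wedge\xi_n$, where the $\xi_i$ span a general maximal isotropic subspace. We can choose $\xi_2,\dots,\xi_n$ in the $(-1)$-eigenspace of $s$. Then $e_+$ is obtained by replacing $\xi_1$ with its projection to this eigenspace, which is anisotropic. So $e_+$ has type $(3,2^{r-1},1)$ there. In both types, the claim follows from \S\ref{ss:classical}.

By the claim, some $\nabla^\lambda_{r,y}$ has monodromy $(su)^{-1}$. Keep its formal type and Stokes data at $0$, and prescribe the monodromies $s$ and $u$ at two regular singular points. The Riemann--Hilbert correspondence gives the required connection. \qed

\end{document}
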